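\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\la}{\lambda}
\newcommand{\St}{\widetilde{\mathcal{S}}_{\mathrm{reg},d}}

\title{A short proof of Kesten's bound on the real line\\
and of its multi-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Finkelshtein and Tkachov that Kesten's
bound holds for bounded, almost decreasing, weakly sub-exponential densities on
the real line. Once the largest summand is put first, each convolution can be
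restricted to one half of its range, and the bound follows by a one-line
induction. The proof does not use the long-tail property, and its constants are
explicit. Singling out the largest summand also gives the two companion
theorems of the same authors: the tail asymptotic of the $n$-fold convolution,
and the analogue of Kesten's bound on $\X$.
\end{abstract}

\section{Introduction}

Consider a probability density $f$ on $\R$ and its convolution powers
\[
f^{*1}:=f,\qquad f^{*(n+1)}(s):=\int_\R f^{*n}(s-\tau)f(\tau)\,d\tau .
\]
The density is \emph{long-tailed} if it is positive for large $s$ and
$f(s+\tau)\sim f(s)$, $s\to\infty$, for each $\tau\in\R$. Write
$\R_+:=[0,\infty)$ and
\[
g:=f\,\mathbf 1_{\R_+},\qquad p:=\int_0^\infty f(s)\,ds,\qquad q:=1-p.
\]
A long-tailed $f$ is \emph{weakly sub-exponential} if $g/p$ is a
sub-exponential density on $\R_+$, i.e.
\begin{equation}\label{eq:S}
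(g*g)(s)\sim 2pf(s),\qquad s\to\infty.
\end{equation}

For $p=1$, it is classical that \eqref{eq:S} extends to all convolution
powers, and that, for bounded $f$, the ratio $f^{*n}/f$ admits an estimate on a
half-line independent of $n$, known as Kesten's bound; see
\cite{Klu1989,AFK2003,FKZ2013}. For $p<1$, negative summands bring in the
values of $f$ far to the right of $s$. To control them, one assumes that $f$ is
\emph{almost decreasing}: for some $K\geq1$ and $\rho>0$,
\begin{equation}\label{eq:D}
f(t)\leq Kf(s),\qquad t\geq s>\rho.
\end{equation}
In this setting, Finkelshtein and Tkachov \cite{FT2018} proved the following
two statements, of which the second is their main result.

\begin{thm}\label{thm:1}
If a weakly sub-exponential probability density $f$ on $\R$ satisfies
\eqref{eq:D}, then $f^{*n}(s)\sim nf(s)$, $s\to\infty$, for every $n\in\N$.
\end{thm}

\begin{thm}\label{thm:2}
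If, in addition, $f$ is bounded, then to every $\delta>0$ there correspond
$c_\delta,s_\delta>0$ with
\begin{equation}\label{eq:K}
f^{*n}(s)\leq c_\delta(1+\delta)^nf(s),\qquad s>s_\delta,\ n\in\N.
\end{equation}
\end{thm}

Theorem~\ref{thm:2} has since been applied to densities of infinitely divisible
laws, see \cite{Mat2023}. Its difficulty lies in the factor $2$ in
\eqref{eq:S}, which a direct iteration turns into $2^n$. In \cite{FT2018}, one
first proves Theorem~\ref{thm:1}, using a characterisation of sub-exponential
densities from \cite{FKZ2013}. One then modifies $f$ so that both of its tails
are sub-exponential, truncates a high convolution power of the modification to
get a weight, iterates in the weighted norm, and restores the left tail.

A shorter route is indicated, without details, at the end of
\cite[Section~2]{FT2018}. It is the scheme of \cite[Proposition~8]{AFK2003},
which combines Theorem~\ref{thm:1} for a large power $j+1$ with the long-tail
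property to get a recursion $A_n\leq A_{j+1}A_{n-j}+R$ for
$A_n=\sup_{s>s_\delta}f^{*n}(s)/f(s)$. There is also a one-step variant,
cf.~\cite[Proposition~4]{AFK2003} and \cite[Theorem~4.11]{FKZ2013}. It cuts the
convolution at a large level and uses the long-tail property twice: to show that
the cut removes almost one of the two copies of $f$, and to bound the removed
part.

We get rid of the factor $2$ by symmetry. The integral of $g(s-\tau)g(\tau)$
over $0\leq\tau\leq s/2$ is exactly $\frac12(g*g)(s)$. At the total cost of a
factor $k$, \emph{all} the convolutions in $g^{*k}$ can be replaced by such
half-convolutions (Lemma~\ref{lem:half}), and then the direct iteration works.
There is no cut and no remainder term, and neither Theorem~\ref{thm:1} nor the
long-tail property is needed. The outcome, Theorem~\ref{thm:explicit}, is
\eqref{eq:K} with an explicit $c_\delta$ and with $s_\delta=\rho$ for all
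$\delta$. Theorem~\ref{thm:1} follows from the same lemma.

The third result of \cite{FT2018} deals with radial densities on $\X$ whose
profile lies in a class $\St$ of regular sub-exponential functions, recalled in
Definition~\ref{def:reg}.

\begin{thm}\label{thm:3}
Let $b\in\St$, and let $a(x)=b(|x|)$ be a probability density on $\X$. There is
$\alpha_0\in(0,1)$ such that, for all $\alpha\in(\alpha_0,1)$ and $\delta>0$,
and some $c,r>0$ depending on them,
\[
a^{*n}(x)\leq c(1+\delta)^na(x)^\alpha,\qquad |x|>r,\ n\in\N.
\]
\end{thm}

The original proof rests on the stability of regular functions under taking
powers and on two separate convolution estimates in $\X$. We obtain the
theorem, together with its non-radial extension from \cite{FT2018}, by drawing
the tangent to $\log b$ at the length of the largest summand. For the later
theory of sub-exponential densities on $\X$, see \cite{KS2019,KP2022}.

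Several of the ingredients are known. Singling out the largest summand is a
standard device for heavy tails, see e.g.~the discussion after
\cite[Theorem~2]{AFK2003}. Bounded intervals are handled by the supremum norm as
in \cite[Proposition~8]{AFK2003}, and a binomial expansion separates the left
tail in the last step of the proof in \cite{FT2018}. The tangent estimate goes
back to Pitman \cite{Pit1980}. What appears to be new is Lemma~\ref{lem:half}
and the proof of Kesten's bound based on it.

Section~\ref{sec:line} contains the proofs of Theorems~\ref{thm:2}
and~\ref{thm:1}. In Section~\ref{sec:reg}, we derive the one estimate for
regular functions which is needed in Section~\ref{sec:Rd} for
Theorem~\ref{thm:3}. The Appendix treats the non-local heat equation. The
proofs of Theorems~\ref{thm:1}--\ref{thm:3} use no results from the theory of
heavy tails.

\section{Half-convolutions and Kesten's bound on the real line}\label{sec:line}

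All densities are Borel functions, and their convolutions are defined at every
point, with values in $[0,\infty]$. In an integral over $y_2,\dots,y_n$ which
represents a function at a point $x$, we set $y_1:=x-y_2-\dots-y_n$.

\begin{lem}\label{lem:max}
For a Borel function $u:\X\to\R_+$, $x\in\X$ and $n\geq2$,
\[
u^{*n}(x)\leq n\int_{\{|y_2|,\dots,|y_n|\leq|y_1|\}}
u(y_1)\cdots u(y_n)\,dy_2\cdots dy_n .
\]
\end{lem}

\begin{proof}
The unrestricted integral equals $u^{*n}(x)$. Its domain is covered by the $n$
sets on which a given $|y_j|$ is maximal. These sets contribute equally, since
the exchange of $y_1$ and $y_j$ is a substitution with Jacobian $\pm1$.
\end{proof}

\begin{defn}
The \emph{half-convolution powers} of $g$ are
\begin{equation}\label{eq:half}
g_1:=g,\qquad g_{k+1}(s):=\int_0^{s/2}g_k(s-\tau)g(\tau)\,d\tau,\quad s\geq0.
\end{equation}
In particular, $g_2=\frac12\,g*g$.
\end{defn}

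\begin{lem}\label{lem:half}
For every $k\in\N$, one has $g^{*k}\leq kg_k$ on $\R_+$.
\end{lem}

\begin{proof}
Let $k\geq2$. The restriction in \eqref{eq:half} reads $\tau\leq s-\tau$. Hence
$g_k(s)$ is the integral of $g(y_1)\cdots g(y_k)$ over the non-negative
$y_1,\dots,y_k$ with sum $s$ such that
\[
y_j\leq y_1+\dots+y_{j-1},\qquad 2\leq j\leq k.
\]
These inequalities hold whenever $y_1$ is the largest summand, so
Lemma~\ref{lem:max} applies.
\end{proof}

Let $\nu$ be the measure with density $f-g$. It has mass $q$ and is carried by
$(-\infty,0)$. The binomial formula and Lemma~\ref{lem:half} give
\begin{equation}\label{eq:binom}
f^{*n}(s)\leq\sum_{k=1}^nk\binom nk
\int_{(-\infty,0]}g_k(s-\tau)\,\nu^{*(n-k)}(d\tau),\qquad s>0,
\end{equation}
where $\nu^{*0}$ is the unit mass at $0$; the term with $k=0$ vanishes for
$s>0$. We will sum such series by the identity
$\sum_{k=1}^nk\binom nk x^{k-1}y^{n-k}=n(x+y)^{n-1}$.

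\begin{thm}\label{thm:explicit}
Let $f\leq M$ be a probability density on $\R$ which satisfies \eqref{eq:D}.
Let $\delta>0$ and $T\geq2\rho$ be such that $f(T)>0$ and
\begin{equation}\label{eq:T}
(g*g)(s)\leq2(p+\delta)f(s),\qquad s>T.
\end{equation}
Then
\begin{equation}\label{eq:explicit}
f^{*n}(s)\leq\frac{K^2M}{f(T)}\,n(1+\delta)^{n-1}f(s),\qquad s>\rho,\ n\in\N.
\end{equation}
\end{thm}

\begin{proof}
Put $C:=KM/f(T)\geq1$. We claim that
\begin{equation}\label{eq:claim}
g_k(s)\leq C(p+\delta)^{k-1}f(s),\qquad s>\rho,\ k\in\N.
\end{equation}
For $s\leq T$ this holds because $g_k\leq Mp^{k-1}$ by \eqref{eq:half} and
$M\leq Cf(s)$ by \eqref{eq:D}. For $s>T$ we use induction, the case $k=1$ being
trivial. In \eqref{eq:half} we have $s-\tau\geq s/2>\rho$, so
\[
g_{k+1}(s)\leq C(p+\delta)^{k-1}\cdot\tfrac12(g*g)(s)\leq C(p+\delta)^kf(s).
\]
Now insert \eqref{eq:claim} into \eqref{eq:binom}. Since $f(s-\tau)\leq Kf(s)$
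for $\tau\leq0$ and $s>\rho$,
\[
f^{*n}(s)\leq KCf(s)\sum_{k=1}^nk\binom nk(p+\delta)^{k-1}q^{n-k}
=KC\,n(1+\delta)^{n-1}f(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:S}, Theorem~\ref{thm:explicit} applies with $\delta/2$ in place of
$\delta$ and a large $T$. It remains to note that, by the binomial formula,
\begin{equation}\label{eq:absorb}
n\Bigl(1+\frac\delta2\Bigr)^{n-1}\leq\frac2\delta(1+\delta)^n .
\end{equation}
Thus \eqref{eq:K} holds with $s_\delta=\rho$ and
$c_\delta=2K^2M/(\delta f(T))$.
\end{proof}

The long-tail property is needed only for the exact asymptotic.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For large $s$, \eqref{eq:half} gives
$g_{k+1}(s)\leq g_2(s)\sup_{t\geq s/2}g_k(t)/f(t)$. Since $g_2\sim pf$,
induction yields $\limsup_{s\to\infty}g_k(s)/f(s)\leq p^{k-1}$. For
$\tau\leq0$, the ratio $f(s-\tau)/f(s)$ tends to $1$ and is bounded by $K$.
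Therefore, by \eqref{eq:binom} and dominated convergence,
\[
\limsup_{s\to\infty}\frac{f^{*n}(s)}{f(s)}
\leq\sum_{k=1}^nk\binom nkp^{k-1}q^{n-k}=n.
\]
For the lower bound, let $m_n:=\liminf_{s\to\infty}f^{*n}(s)/f(s)$. Divide the
identity
\[
f^{*(n+1)}(s)=\int_{-\infty}^{s/2}
\bigl(f^{*n}(s-\tau)f(\tau)+f(s-\tau)f^{*n}(\tau)\bigr)\,d\tau
\]
by $f(s)$. As $f$ is long-tailed, Fatou's lemma gives $m_{n+1}\geq m_n+1$, and
hence $m_n\geq n$.
\end{proof}

It is remarked in \cite[Section~2]{FT2018} that \eqref{eq:D} can be dispensed
with in Kesten's bound if one knows that $f^{*n}\sim nf$ for all $n$. For
long-tailed $f$, our proof covers this as well, and $n=2$ suffices. The
following statement is not used elsewhere.

\begin{prop}\label{prop:noD}
Kesten's bound \eqref{eq:K} holds for every bounded long-tailed probability
density $f$ on $\R$ with $(f*f)(s)\sim2f(s)$, $s\to\infty$.
\end{prop}

\begin{proof}
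On $(0,\infty)$ we have $\frac12f*f=g_2+\nu*f$. By Fatou's lemma, the lower
limits of $g_2/f$ and $(\nu*f)/f$ are at least $p$ and $q$. The sum of the two
ratios tends to $p+q$, so they tend to $p$ and $q$, respectively.

By the uniform convergence theorem \cite[Theorem~1.2.1]{BGT1987}, a measurable
long-tailed $f$ satisfies $f(s+\tau)/f(s)\to1$ uniformly in $\tau\in[0,1]$.
Hence we can choose $\rho>0$ so large that $m:=\inf_{(\rho,2\rho]}f>0$ and
\[
g_2\leq(p+\delta)f,\qquad\nu*f\leq(q+\delta)f\qquad\text{on }(\rho,\infty).
\]
The proof of \eqref{eq:claim} now works with $T=2\rho$ and $C=m^{-1}\sup f$.
Since $\nu$ is carried by $(-\infty,0)$, the second inequality iterates to
$\nu^{*j}*f\leq(q+\delta)^jf$ on $(\rho,\infty)$. Then \eqref{eq:binom} gives
$f^{*n}\leq Cn(1+2\delta)^{n-1}f$ there. As $\delta>0$ is arbitrary,
\eqref{eq:absorb} completes the proof.
\end{proof}

\section{Regular sub-exponential functions on $\R$}\label{sec:reg}

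\subsection{The tangent estimate}

We recall the class introduced in \cite{FT2018}.

\begin{defn}\label{def:reg}
The class $\St$ consists of the bounded integrable functions $b:\R\to\R_+$ with
$\int_0^\infty b(s)s^{d-1}\,ds<\infty$ which have the following properties.
\begin{enumerate}
\item On some $[\rho,\infty)$, $\rho>1$, the function $b$ is log-convex and
strictly decreases to $0$.
\item There are $\eta\in(0,1)$ and an increasing function $h$ with
$0<h(s)<s/2$ such that, as $s\to\infty$,
\[
h(s)\to\infty,\qquad b(s\pm h(s))\sim b(s),\qquad s^{1+\eta}\,b(h(s))\to0.
\]
\item If $d>1$, then either $b(s)=B(1+s)^{-d-\mu}$ on $\R_+$ for some
$B,\mu>0$, or $s^Nb(s)\to0$, $s\to\infty$, for every $N$.
\end{enumerate}
\end{defn}

For a positive, non-increasing, log-convex function $w$ on $[\rho,\infty)$, let
$\la_w$ denote the right derivative of $-\log w$. It is non-negative and
non-increasing. Enlarging $\rho$ if necessary, we always assume that
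$\la_w(\rho)<\infty$. A convex function lies above its tangents, so
\begin{equation}\label{eq:tangent}
w(s)\,e^{(s-t)\la_w(s)}\leq w(t),\qquad s,t\geq\rho.
\end{equation}

\begin{lem}\label{lem:reg}
If $b\in\St$, then $\la_b(s)\to0$ and $b(s)e^{s\la_b(s)}=o(s^{-1-\eta})$ as
$s\to\infty$.
\end{lem}

\begin{proof}
For large $s$, take $t=s-h(s)$ and then $t=h(s)$ in \eqref{eq:tangent}:
\[
1\leq e^{h(s)\la_b(s)}\leq\frac{b(s-h(s))}{b(s)}\to1,\qquad
b(s)e^{s\la_b(s)}\leq b(h(s))\,e^{h(s)\la_b(s)}.
\]
Both assertions follow from the second property in Definition~\ref{def:reg}.
\end{proof}

\subsection{Examples}\label{subsec:ex}

For the usual tails, the function in Lemma~\ref{lem:reg} can be computed:
\[
\begin{array}{lll}
b(s) & b(s)e^{s\la_b(s)} & \\[3pt]\hline\\[-9pt]
s^{-D} & e^Ds^{-D} & D>d,\\[2pt]
\exp(-(\log s)^\theta) &
\exp\bigl(-(\log s)^\theta+\theta(\log s)^{\theta-1}\bigr) & \theta>1,\\[2pt]
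\exp(-s^\theta) & \exp(-(1-\theta)s^\theta) & 0<\theta<1,\\[2pt]
\exp(-s(\log s)^{-\theta}) & \exp(-\theta s(\log s)^{-\theta-1}) & \theta>0.
\end{array}
\]
In each case, $b$ is decreasing and log-convex for large $s$, $\la_b(s)\to0$,
and
\begin{equation}\label{eq:pitman}
\int_\rho^\infty b(s)e^{s\la_b(s)}s^{d-1}\,ds<\infty.
\end{equation}

\section{Kesten's bound on $\X$}\label{sec:Rd}

We write $s\vee t:=\max\{s,t\}$, and begin with a general sufficient condition.

\begin{prop}\label{prop:Rd}
Let $w$ be positive, non-increasing and log-convex on $[\rho,\infty)$, with
$\la_w(s)\to0$, $s\to\infty$. Let $a$ be a probability density on $\X$ such
that, for some $A>0$,
\begin{equation}\label{eq:hyp}
a(x)\leq Aw(|x|\vee\rho),\quad x\in\X,\qquad
\int_{|y|>\rho}a(y)e^{|y|\la_w(|y|)}\,dy<\infty.
\end{equation}
Then, for each $\delta>0$, there is $c>0$ such that
$a^{*n}(x)\leq c(1+\delta)^nw(|x|\vee\rho)$ for all $x\in\X$ and $n\in\N$.
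\end{prop}

\begin{proof}
For $T\geq\rho$, the functions $w_T(s):=w(s\vee T)$ and
$\la_T(s):=\la_w(s\vee T)$ are non-increasing on $\R_+$, and
$a(x)\leq A_Tw_T(|x|)$ with $A_T:=Aw(\rho)/w(T)$. Since
$(s+t)\vee T-s\vee T\leq t$ for $s,t\geq0$, \eqref{eq:tangent} gives
$w_T(s)\leq w_T(s+t)e^{t\la_T(s)}$.

Let $x=y_1+\dots+y_n$, where $|y_1|$ is maximal. Take $s=|y_1|$ and
$t=|y_2|+\dots+|y_n|$. Then $s+t\geq|x|$ and $\la_T(s)\leq\la_T(|y_j|)$, so
\[
a(y_1)\leq A_Tw_T(|x|)\prod_{j=2}^ne^{|y_j|\la_T(|y_j|)}.
\]
By Lemma~\ref{lem:max},
\[
a^{*n}(x)\leq A_T\,n\gamma_T^{n-1}w_T(|x|),\qquad
\gamma_T:=\int_\X a(y)e^{|y|\la_T(|y|)}\,dy.
\]
By \eqref{eq:hyp}, $\gamma_\rho<\infty$, and the integrand decreases to $a(y)$
as $T\to\infty$. Hence $\gamma_T\leq1+\delta/2$ for some $T$. We conclude by
\eqref{eq:absorb} and the inequality $w_T(|x|)\leq w(|x|\vee\rho)$.
\end{proof}

Theorem~\ref{thm:3} is the case $b^+=b$ of the following statement.

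\begin{thm}\label{thm:Rd}
Let $b\in\St$. Let $a$ be a probability density on $\X$ with
$a(x)\leq b^+(|x|)$, $x\in\X$, where $b^+$ is bounded and
$\log b^+(s)\sim\log b(s)$, $s\to\infty$. Put $\alpha_0:=1/(1+\eta)$. Then, for
all $\alpha\in(\alpha_0,1)$ and $\delta>0$, there is $c>0$ such that
\begin{equation}\label{eq:Rd}
a^{*n}(x)\leq c(1+\delta)^nb(|x|\vee\rho)^\alpha,\qquad x\in\X,\ n\in\N.
\end{equation}
\end{thm}

\begin{proof}
For each $\beta\in(0,1)$ we have $b^+(s)\leq b(s)^\beta$ for large $s$, and so
$a(x)\leq A_\beta\,b(|x|\vee\rho)^\beta$ on $\X$ for some $A_\beta>0$. We apply
Proposition~\ref{prop:Rd} to $w=b^\alpha$, for which $\la_w=\alpha\la_b\to0$ by
Lemma~\ref{lem:reg}. It remains to check that
$J(y):=a(y)e^{\alpha|y|\la_b(|y|)}$ is integrable at infinity.

If $d=1$, take $\beta=\alpha$. Lemma~\ref{lem:reg} gives
$J(y)=o(|y|^{-\alpha(1+\eta)})$, and $\alpha(1+\eta)>1$.

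If $b(s)=B(1+s)^{-d-\mu}$, then $s\la_b(s)\leq d+\mu$, so $J\leq e^{d+\mu}a$.

If $b$ decays faster than every power, take $\beta\in(\alpha,1)$. By
Lemma~\ref{lem:reg}, $e^{s\la_b(s)}\leq1/b(s)$ for large $s$. Hence
$J(y)=O\bigl(b(|y|)^{\beta-\alpha}\bigr)$ also decays faster than every power.
\end{proof}

\begin{rem}
In \cite[Section~4]{FT2018}, the global estimate is written with
$\min\{\la,b(|x|)^\alpha\}$, for a constant $\la\in(0,1)$, in place of
$b(|x|\vee\rho)^\alpha$. The two functions are comparable once $b$ is bounded
away from zero on $[0,\rho]$. Some such convention is needed for that form,
since the hypotheses allow $b$ to vanish near the origin. Also, if the bound
$a(x)\leq b^+(|x|)$ holds only almost everywhere, one may change $a$ on a null
set, which does not affect $a^{*n}$ for $n\geq2$.
\end{rem}

\begin{rem}
If $a(x)=O(b(|x|))$ is bounded and \eqref{eq:pitman} holds, then
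Proposition~\ref{prop:Rd} applies to $w=b$ and gives \eqref{eq:Rd} with
$\alpha=1$. This covers all the tails in Subsection~\ref{subsec:ex}.
Condition~\eqref{eq:pitman} is a $d$-dimensional form of Pitman's condition
\cite{Pit1980}, and a related condition for log-convex profiles appears in
\cite{KSch2020}. Convolution powers on $\X$ were compared with the density
itself, by other methods, in \cite{KS2019,KP2022}.
\end{rem}

\section*{Appendix: The non-local heat kernel}

Let $f$ satisfy the assumptions of Theorem~\ref{thm:2}, and let $\varkappa>0$.
The equation $\partial_tu=\varkappa(f*u-u)$ on $\R$ has the fundamental
solution $e^{-\varkappa t}(\delta_0+\phi(\cdot,t))$, where $\delta_0$ is the
unit mass at $0$ and
\[
\phi(x,t):=\sum_{n=1}^\infty\frac{(\varkappa t)^n}{n!}f^{*n}(x).
\]
For $\delta$ and $T$ as in Theorem~\ref{thm:explicit}, summation of
\eqref{eq:explicit} gives
\[
\phi(x,t)\leq\frac{K^2M}{f(T)}\,\varkappa t\,e^{(1+\delta)\varkappa t}f(x),
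\qquad x>\rho,\ t>0.
\]
By \eqref{eq:explicit} and Theorem~\ref{thm:1}, one may also pass to the limit
in $\phi(x,t)/f(x)$ term by term. This recovers the asymptotic
$\phi(x,t)\sim\varkappa te^{\varkappa t}f(x)$, $x\to\infty$, of \cite{FT2018}.

\end{document}
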